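\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\DeclareMathOperator{\Li}{Li}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Pk}{{\mathbb P_k}}
\newcommand{\Lk}{{\mathbb L_k}}
\numberwithin{equation}{section}

\begin{document}

\title{Partitions into prime powers and the Riemann hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{partitions, prime powers, Riemann hypothesis, Chebyshev's bias}
\subjclass[2020]{11P82, 11M26, 11N13}

\begin{abstract}
The asymptotic formula of Vaughan and Gafni for the number of partitions of $n$ into $k$-th powers of primes is evaluated at a saddle point which depends implicitly on the primes. We determine exactly when it can be made explicit. We give a sequence of explicit formulae, and prove that the $r$-th is correct if and only if $\zeta(s)$ has no zero with $\Re s>r/(r+1)$. The first, whose exponent is a single sum over the zeros, is thus equivalent to the Riemann hypothesis. We also show that every large integer has more partitions into primes $3 \bmod 4$ than into primes $1\bmod 4$ if and only if the Riemann hypothesis holds for $L(s,\chi_4)$. Among quadratic characters whose $L$-functions have no non-trivial real zero, only finitely many give a race with a permanent leader.
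\end{abstract}

\maketitle

\section{Introduction and background}\label{intro}

Given $\A\subset\mathbb N$, write $p_\A(n)$ for the number of ways to express $n$ as an unordered sum of elements of $\A$. Hardy and Ramanujan \cite{HR} found the closed formula
\[
p_{\mathbb N}(n)\sim\frac{1}{4n\sqrt3}\exp\bigl(\pi\sqrt{2n/3}\bigr).
\]
This paper concerns the set $\Pk=\{p^k:p\text{ prime}\}$. Here an asymptotic formula is also known (Theorem \ref{VG} below), but it is evaluated at the root of an equation involving all of the primes. The closed form deduced from it in \cite{Gafni,Vaughan} has a factor $1+o(1)$ inside the exponential, so it describes only $\log p_\Pk(n)$. We ask when the equation can be dispensed with, and we show that the answer is governed exactly by the zeros of $\zeta(s)$.

Let $g(x)=-\log(1-e^{-x})$, and for $t>0$ put
\[
\Phi(t)=\sum_p g(tp^k),\qquad
\Phi_0(t)=\int_2^\infty g(tx^k)\frac{dx}{\log x},\qquad
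\Delta(t)=\Phi(t)-\Phi_0(t).
\]
Then $\sum_n p_\Pk(n)e^{-nt}=e^{\Phi(t)}$, and $\Phi_0$ is the smooth model for $\Phi$ suggested by the prime number theorem. For real $n>0$, define $\tau=\tau(n)$ by $-\Phi_0'(\tau)=n$, and set
\[
M(n)=\frac{\exp\bigl(n\tau+\Phi_0(\tau)\bigr)}{\sqrt{2\pi\Phi_0''(\tau)}},\qquad
Y=\tau^{-1/k},\qquad
W(s)=\frac1k\,\Gamma\Bigl(\frac sk\Bigr)\zeta\Bigl(1+\frac sk\Bigr).
\]
The primes play no part in the definitions of $\tau$ and $M$. We shall see that $Y\asymp(n\log n)^{1/(k+1)}$. The simplest case of our main result is the following.

\begin{theorem}\label{simple}
Fix $k\in\mathbb N$. The Riemann hypothesis is true if and only if
\[
p_\Pk(n)\sim M(n)\,e^{\Delta(\tau)}\qquad(n\to\infty).
\]
In that case, summing over the non-trivial zeros $\rho=\frac12+i\gamma$ of $\zeta(s)$, we have
\[
\Delta(\tau)=-\frac{\sqrt Y}{\log Y}\Bigl(\tfrac12W(\tfrac12)+\sum_\rho W(\rho)Y^{i\gamma}+O\Bigl(\frac1{\log Y}\Bigr)\Bigr).
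\]
\end{theorem}

\begin{remark*}
The second display gives only the leading part of $\Delta$, but the whole function can be written in terms of the zeros. Fix a smooth function $\omega$ which is $0$ on $[0,\frac32]$ and $1$ on $[2,\infty)$, and let
\[
f_t(x)=\frac{\omega(x)}{\log x}\sum_{j\ge1}\frac{\mu(j)}j\,g(tx^{jk}),\qquad
\widetilde f_t(s)=\int_1^\infty f_t(x)x^{s-1}\,dx.
\]
By M\"obius inversion, $\Phi(t)=\sum_m\Lambda(m)f_t(m)$. The classical explicit formula for smooth test functions therefore gives
\[
\Delta(t)=\widetilde f_t(1)-\Phi_0(t)-\sum_{\zeta(\rho)=0}\widetilde f_t(\rho).
\]
This sum includes the trivial zeros and converges absolutely.
\end{remark*}

\subsection{Earlier results}
Saddle-point formulae for general sets of parts go back to Roth and Szekeres \cite{RS}. For prime powers one has the following, which we state in our notation.

\begin{theoremletter}[Vaughan \cite{Vaughan} for $k=1$, Gafni \cite{Gafni} for all $k$]\label{VG}
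Let $t$ be the solution of $-\Phi'(t)=n$. Then
\[
p_\Pk(n)=\frac{\exp\bigl(nt+\Phi(t)\bigr)}{\sqrt{2\pi\Phi''(t)}}\Bigl(1+O\bigl(n^{-\frac1{2k+3}}\bigr)\Bigr).
\]
\end{theoremletter}

The closest earlier link with the zeros concerns a weighted count, and is a statement about its logarithm.

\begin{theoremletter}[Yang \cite{Yang}]
Define $p_\Lambda(n)$ by $\sum_n p_\Lambda(n)z^n=\prod_m(1-z^m)^{-\Lambda(m)}$. Then
\[
\log p_\Lambda(n)=2\sqrt{\zeta(2)n}+O(n^{1/4})
\]
if and only if the Riemann hypothesis is true.
\end{theoremletter}

Bureaux and Enriquez \cite{BE} proved a similar equivalence for convex lattice chains, and gave an asymptotic formula for their number involving the zeros of $\zeta(s)$.

The case of the primes is a critical one. Moving the saddle point from $t$ to $\tau$ changes the exponent by an amount which is quadratic in the error term of the prime number theorem. On the Riemann hypothesis this amount is $O(1/\log n)$, while a single zero off the critical line makes it exceed a power of $n$ infinitely often.

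\subsection{The full asymptotic formula}
Zeros off the line can be accommodated by terms of higher degree in $\Delta$. Define
\begin{equation}\label{Ej}
E_1(n)=\Delta(\tau(n)),\qquad
E_j(n)=\frac1{j!}\,\frac{d^{j-2}}{dn^{j-2}}\Bigl(\Delta'(\tau(n))^j\,\tau'(n)\Bigr)\quad(j\ge2).
\end{equation}
For instance, $E_2=-\Delta'(\tau)^2/(2\Phi_0''(\tau))$.

To interpret these terms we need estimates for $\Delta$, and we include a character for later use. Let $\chi$ be a real primitive character modulo $q$. Put $\delta_\chi=1$ if $q=1$ and $\delta_\chi=0$ otherwise, and let
\[
\Delta_\chi(t)=\sum_p\chi(p)g(tp^k)-\delta_\chi\Phi_0(t).
\]
Let $\Theta_\chi$ be the supremum of the real parts of the zeros of $L(s,\chi)$. When $q=1$ we have $\Delta_\chi=\Delta$, and we write $\Theta$ for $\Theta_\chi$.

\begin{proposition}\label{zeros}
Let $y=t^{-1/k}\to\infty$. Then, summing over the non-trivial zeros of $L(s,\chi)$,
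\begin{equation}\label{expansion}
\Delta_\chi(t)=-\frac1{\log y}\Bigl(\tfrac12W(\tfrac12)\sqrt y+\sum_\rho W(\rho)y^\rho\Bigr)+O\Bigl(\frac{y^{\Theta_\chi}}{(\log y)^2}\Bigr),
\end{equation}
and for each $j\ge0$,
\begin{equation}\label{derivatives}
t^j\Delta_\chi^{(j)}(t)\ll \frac{y^{\Theta_\chi}}{\log y}.
\end{equation}
Conversely, if $\sigma\ge\frac12$, then each of the following implies that $\Theta_\chi\le\sigma$.
\begin{enumerate}
\item[(i)] $t\Delta_\chi'(t)\ll y^\sigma$.
\item[(ii)] $L(s,\chi)$ has no real zero greater than $\sigma$, and $y^{-\sigma}\Delta_\chi(t)$ is either bounded above or bounded below.
\end{enumerate}
\end{proposition}

Our main result says that the number of terms required measures the width of the zero-free strip.

\begin{theorem}\label{main}
Fix $k,r\in\mathbb N$. The following statements are equivalent.
\begin{enumerate}
\item[(a)] $\zeta(s)\ne0$ for $\Re s>r/(r+1)$.
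\item[(b)] As $n\to\infty$,
\[
p_\Pk(n)=M(n)\exp\bigl(E_1(n)+\dots+E_r(n)\bigr)\Bigl(1+O\Bigl(\frac1{\log n}\Bigr)\Bigr).
\]
\item[(c)] For every $\varepsilon>0$,
\[
\log p_\Pk(n)=\log M(n)+E_1(n)+\dots+E_r(n)+O(n^\varepsilon).
\]
\end{enumerate}
\end{theorem}

Thus finitely many terms suffice precisely when $\Theta<1$, and the least number that suffices is $\lceil\Theta/(1-\Theta)\rceil$.

\subsection{Proof of Theorem \ref{simple} given Theorem \ref{main}}
Take $r=1$. Statement (a) is the Riemann hypothesis, and the relation $p_\Pk(n)\sim M(n)e^{\Delta(\tau)}$ follows from (b) and implies (c). The expansion of $\Delta(\tau)$ is \eqref{expansion}. \hfill$\square$

\subsection{Inequalities between partition functions}
Let $\Li(x)=\int_2^x du/\log u$. Littlewood showed that $\pi(x)-\Li(x)$ and $\pi(x;4,3)-\pi(x;4,1)$ change sign infinitely often. For partitions, each of the two apparent biases is permanent exactly when the relevant Riemann hypothesis is true.

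The integers $\ell_m=\lfloor\Li^{-1}(m)\rfloor$, $m\ge1$, begin $2,4,5,7,9,\dots$ and form a smooth model of the primes. Let $\Lk=\{\ell_m^k:m\ge1\}$.

\begin{theorem}\label{gauss}
Fix $k\in\mathbb N$. The Riemann hypothesis is true if and only if
\[
p_\Pk(n)<p_\Lk(n)\quad\text{for all large }n.
\]
More precisely, $\log(p_\Lk(n)/p_\Pk(n))$ is eventually positive and of order $\sqrt Y/\log Y$ if the hypothesis is true. If it is false, this logarithm is $\Omega_\pm(Y^\sigma)$ for every $\sigma<\Theta$. The same statements hold with $M(n)$ in place of $p_\Lk(n)$.
\end{theorem}

In particular, it is unconditionally false that $p_\Pk(n)\sim M(n)$. Next, for a real primitive character $\chi$ modulo $q>1$, let $p_\chi^\pm(n)$ count the partitions of $n$ into parts $p^k$ with $\chi(p)=\pm1$.

\begin{theorem}\label{race}
Fix $k\in\mathbb N$.
\begin{enumerate}
\item[(i)] Let $q=3$ or $q=4$. Then $p_\chi^-(n)>p_\chi^+(n)$ for all large $n$ if and only if the Riemann hypothesis holds for $L(s,\chi)$.
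\item[(ii)] There is an absolute constant $q_0$ with the following property. If $q>q_0$ and $L(s,\chi)$ has no zero in the real interval $[\frac12,1]$, then $p_\chi^-(n)-p_\chi^+(n)$ changes sign infinitely often.
\end{enumerate}
\end{theorem}

Part (ii) assumes neither the Riemann hypothesis nor any linear independence of the zeros. Its hypothesis holds for a positive proportion of real primitive characters, by work of Conrey and Soundararajan \cite{CS}. We do not treat characters with such real zeros, and we do not compute $q_0$.

The idea that smoothing can make a bias permanent is classical. Hardy and Littlewood \cite{HL} and Landau \cite{Landau} showed that Chebyshev's assertion $\sum_p\chi_4(p)e^{-p/x}\to-\infty$ is equivalent to the Riemann hypothesis for $L(s,\chi_4)$. There are related criteria for the largest order of a permutation \cite{MNR} and for averages of $\pi(x)-\operatorname{li}(x)$ \cite{Johnston}. Proposition \ref{zeros} is proved by the same classical means. What we add is the passage, in both directions, between such prime sums and individual values of a partition function. Our results give no new information about the location of the zeros.

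\subsection{Organization and notation}
Section \ref{method} develops a method which applies to any set of parts of the same order of growth as $\Pk$. Proposition \ref{zeros} is proved in Section \ref{primes}, Theorem \ref{main} in Section \ref{mainproof}, and Theorems \ref{gauss} and \ref{race} in Section \ref{inequalities}.

We write $f\ll h$ or $f=O(h)$ when $|f|\le Ch$, and $f\asymp h$ when $f$ and $h$ are positive and each is $O$ of the other. Implied constants may depend on $k$, $r$, $\chi$, $\varepsilon$, the sets of parts, and the order of any derivative. Throughout, $y=t^{-1/k}$ and $N(t)=y/\log y$. Estimates in $t$ are for small $t$, and estimates in $n$ are for large $n$. Zeros are counted with multiplicity.

\section{A general method for comparing restricted partitions}\label{method}

Call $\A\subset\mathbb N$ \emph{admissible} if $\gcd(\A)=1$ and $\#\{a\in\A:a\le x\}\asymp x^{1/k}/\log x$ for large $x$. For such a set, and for real $n>0$, put
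\[
\Phi_\A(t)=\sum_{a\in\A}g(at),\qquad S_\A(n)=\min_{t>0}\bigl(nt+\Phi_\A(t)\bigr).
\]
We also allow the subscript $0$ in place of $\A$. It refers to the smooth model $\Phi_0$, and we set $p_0(n)=M(n)$.

For $j\ge1$, the function $(-x)^jg^{(j)}(x)=x^j\sum_{m\ge1}m^{j-1}e^{-mx}$ is positive. It is $\gg1$ on $(0,1]$ and $\ll e^{-x/2}$ on $(0,\infty)$. Splitting $\A$ into intervals of length $1/t$ shows that $\sum_{a\in\A}e^{-at/2}\ll N(t)$. Hence
\begin{equation}\label{cumulants}
(-t)^j\Phi_\A^{(j)}(t)\asymp N(t)\qquad(j\ge1),
\end{equation}
and the same argument applies to $\Phi_0$. Moreover $\Phi_\A''>0$ everywhere, and $-\Phi_\A'$ decreases from $\infty$ to $0$. The minimum defining $S_\A(n)$ is therefore attained at a unique point $t_\A(n)$, where $-\Phi_\A'=n$, and $S_\A'(n)=t_\A(n)$. From \eqref{cumulants} with $j=1$ we obtain
\begin{equation}\label{scales}
t_\A(n)\asymp\tau,\qquad n\asymp N(\tau)/\tau,\qquad Y\asymp(n\log n)^{1/(k+1)}.
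\end{equation}

\subsection{Moving the saddle point}
In this subsection $\A$ is any admissible set, $\Delta=\Phi_\A-\Phi_0$, and the $E_j$ are defined by \eqref{Ej} with this $\Delta$. We study the remainder
\[
R_r(n)=S_\A(n)-S_0(n)-E_1(n)-\dots-E_r(n).
\]
For $0\le\lambda\le1$ let $F_\lambda=\Phi_0+\lambda\Delta$. This is a convex combination of $\Phi_0$ and $\Phi_\A$, so it satisfies \eqref{cumulants} uniformly in $\lambda$. Let $T=T(\lambda,n)$ be the solution of $n+F_\lambda'(T)=0$. Since $F_\lambda''>0$, the function $T$ is smooth. It lies between $\tau$ and $t_\A(n)$, so $T\asymp\tau$.

The next identity is a form of Lagrange's expansion, proved by Laplace's classical argument. We need the exact form of the remainder.

\begin{lemma}\label{lagrange}
For $r\ge1$ we have $R_r(n)=Q_r^{(r-1)}(n)$, where
\[
Q_r(n)=-\frac1{r!}\int_0^1(1-\lambda)^r\,\frac{\Delta'(T)^{r+1}}{F_\lambda''(T)}\,d\lambda.
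\]
\end{lemma}

\begin{proof}
Differentiating the equation for $T$ gives
\begin{equation}\label{flow}
\partial_nT=-\frac1{F_\lambda''(T)},\qquad \partial_\lambda T=\Delta'(T)\,\partial_nT.
\end{equation}
Let $S(\lambda,n)=nT+F_\lambda(T)$, so that $S(0,n)=S_0(n)$ and $S(1,n)=S_\A(n)$. Then $\partial_\lambda S=\Delta(T)$ and $\partial_\lambda^2S=\Delta'(T)^2\partial_nT$. If $H$ is an antiderivative of $(\Delta')^j$, then \eqref{flow} gives
\[
\partial_\lambda\bigl(\Delta'(T)^j\partial_nT\bigr)=\partial_\lambda\partial_nH(T)=\partial_n\partial_\lambda H(T)=\partial_n\bigl(\Delta'(T)^{j+1}\partial_nT\bigr).
\]
By induction, $\partial_\lambda^jS=\partial_n^{j-2}(\Delta'(T)^j\partial_nT)$ for $j\ge2$. At $\lambda=0$ this equals $j!\,E_j(n)$. The lemma is now Taylor's formula in $\lambda$ with the integral form of the remainder.
\end{proof}

\begin{proposition}\label{criterion}
Let $r\ge1$.
\begin{enumerate}
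\item[(i)] Suppose that $\delta\ge0$ and $t^j\Delta^{(j)}(t)\ll y^{-\delta}N(t)$ for each $j\ge1$. Then
\[
R_r(n)\ll Y^{-(r+1)\delta}N(\tau),\qquad
\Phi_\A''(t_\A(n))=\Phi_0''(\tau)\bigl(1+O(Y^{-\delta})\bigr).
\]
\item[(ii)] Suppose that $R_r(n)\ll n^\varepsilon$ for integers $n$, for every $\varepsilon>0$. Then
\[
t\Delta'(t)\ll y^{r/(r+1)+\varepsilon}\quad\text{for every }\varepsilon>0.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Say that a function $f(\lambda,t)$ has \emph{size} $B(t)$ if $t^j\partial_t^jf\ll B(t)$ for each $j\ge0$, uniformly in $\lambda$. By Leibniz's rule, sizes multiply. By hypothesis $\Delta'$ has size $y^{-\delta}N/t$, and by \eqref{cumulants} the function $1/F_\lambda''$ has size $t^2/N$. According to \eqref{flow}, the derivative $\partial_n$ acts on functions of $(\lambda,T)$ as the operator $-(1/F_\lambda'')\partial_t$, which multiplies sizes by $t/N$. Since $T\asymp\tau$, Lemma \ref{lagrange} gives, for $i=0,1$ and with $N=N(\tau)$,
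\begin{equation}\label{Rbound}
R_r^{(i)}(n)\ll\Bigl(\frac{Y^{-\delta}N}{\tau}\Bigr)^{r+1}\frac{\tau^2}{N}\Bigl(\frac\tau N\Bigr)^{r-1+i}=Y^{-(r+1)\delta}N\Bigl(\frac\tau N\Bigr)^i.
\end{equation}
The case $i=0$ is the first claim. Next, \eqref{flow} gives $\partial_\lambda T\ll Y^{-\delta}\tau$, so
\[
\frac{d}{d\lambda}F_\lambda''(T)=\Delta''(T)+F_\lambda'''(T)\,\partial_\lambda T\ll Y^{-\delta}N\tau^{-2}.
\]
Integrating over $0\le\lambda\le1$ gives the second claim.

(ii) By \eqref{cumulants}, the hypothesis of (i) always holds with $\delta=0$. Thus $R_r'(n)\ll\tau\ll1$ by \eqref{Rbound}, and the bound $R_r(n)\ll n^\varepsilon$ extends to all large real $n$. Integrating $r-1$ times from a fixed point, we find that
\begin{equation}\label{Qupper}
Q_r(n)\ll n^{r-1+\varepsilon}.
\end{equation}

The essential point is that the integral defining $Q_r$ contains no cancellation. Fix $n$ and put $Z(\lambda)=\Delta'(T(\lambda,n))$. By \eqref{flow},
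\[
Z'(\lambda)=-\frac{\Delta''(T)}{F_\lambda''(T)}\,Z(\lambda),
\]
and the coefficient is $O(1)$ by \eqref{cumulants}. Hence $Z(\lambda)=\Delta'(\tau)e^{O(1)}$ on $[0,1]$, with a real exponent. Therefore
\[
|Q_r(n)|\gg|\Delta'(\tau)|^{r+1}\,\tau^2/N(\tau).
\]
Comparing this with \eqref{Qupper} and using \eqref{scales}, we obtain
\[
|\tau\Delta'(\tau)|^{r+1}\ll N(\tau)(n\tau)^{r-1}n^\varepsilon\ll Y^{r+(k+1)\varepsilon}.
\]
As $n$ runs over the large real numbers, $\tau$ takes every small positive value. This proves (ii).
\end{proof}

\subsection{Comparing two sets}
For inequalities it is enough to know $p_\A(n)$ up to a power of $n$. This requires no estimate on minor arcs.

\begin{lemma}\label{loglevel}
If $\A$ is admissible, or is the symbol $0$, then $\log p_\A(n)=S_\A(n)+O(\log n)$.
\end{lemma}

\begin{proof}
For the symbol $0$ this follows from the definition of $M$ and \eqref{cumulants}. Otherwise let $t=t_\A(n)$ and $N=N(t)$. Take independent random variables $Z_a$, $a\in\A$, with $\Pr(Z_a=m)=(1-e^{-at})e^{-mat}$ for $m\ge0$. The sum $V=\sum_aaZ_a$ satisfies
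\begin{equation}\label{boltzmann}
\Pr(V=m)=p_\A(m)\,e^{-mt-\Phi_\A(t)}.
\end{equation}
Taking $m=n$ gives $\log p_\A(n)\le S_\A(n)$.

The mean of $V$ is $n$, and its variance is $\Phi_\A''(t)\asymp Nt^{-2}$. Also
\[
\sum_a a^3\,\mathbb E|Z_a-\mathbb EZ_a|^3\ll\sum_a\frac{a^3e^{-at}}{(1-e^{-at})^3}\ll t^{-3}\sum_ae^{-at/2}\ll Nt^{-3}.
\]
By the Berry--Esseen theorem \cite[\S XVI.5]{Feller}, the probability that $V$ lies in any interval differs from the corresponding Gaussian probability by $O(N^{-1/2})$. For fixed $B\ge1$ and large $n$, the interval $(n-2B/t,\,n-B/t]$ has Gaussian probability at least $cBN^{-1/2}$, with $c>0$ independent of $B$. If we fix $B$ large enough, this interval therefore contains an integer $m$ with $\Pr(V=m)\gg tN^{-1/2}$. By \eqref{boltzmann},
\[
\log p_\A(m)\ge S_\A(n)-O(\log n).
\]
Since $\gcd(\A)=1$ and $n-m\ge B/t$ is large, $n-m$ has a partition with parts in $\A$. Adjoining one fixed such partition shows that $p_\A(n)\ge p_\A(m)$.
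\end{proof}

\begin{corollary}\label{compare}
Let each of $\A,\B$ be an admissible set or the symbol $0$, and let $D=\Phi_\A-\Phi_\B$. Then
\begin{equation}\label{sandwich}
D(t_\A(n))-O(\log n)\le\log\frac{p_\A(n)}{p_\B(n)}\le D(t_\B(n))+O(\log n).
\end{equation}
Moreover, if $\sigma>0$ and $Y^{-\sigma}\log(p_\A(n)/p_\B(n))$ is bounded above for large integers $n$, then $y^{-\sigma}D(t)$ is bounded above for small $t$. The same holds for bounds from below.
\end{corollary}

\begin{proof}
The definition of $S_\A$ and $S_\B$ as minima gives, for all real $x>0$,
\[
D(t_\A(x))\le S_\A(x)-S_\B(x)\le D(t_\B(x)).
\]
With Lemma \ref{loglevel} this gives \eqref{sandwich}. Every small $t$ equals $t_\A(x)$ for some large real $x$. Replacing $x$ by $n=\lceil x\rceil$ changes $S_\A$ and $S_\B$ by $O(1)$. Hence $D(t)\le\log(p_\A(n)/p_\B(n))+O(\log n)$, and $Y\asymp y$ by \eqref{scales}. This proves the claim about upper bounds. For lower bounds, interchange $\A$ and $\B$.
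\end{proof}

\section{Proof of Proposition \ref{zeros}}\label{primes}

Put $w(x)=g(x^k)$, so that $g(tp^k)=w(p/y)$. Expanding the logarithm shows that $\int_0^\infty w(x)x^{s-1}dx=W(s)$ for $\Re s>0$. The function $W$ has no zeros in this half-plane. Define
\[
\kappa(x)=\Bigl(x\frac d{dx}\Bigr)^2w(x)=-k^2\,v\frac{d}{dv}\Bigl(\frac v{e^v-1}\Bigr)\Big|_{v=x^k}.
\]
Since $v/(e^v-1)$ is decreasing, $\kappa\ge0$. Also $(x\frac d{dx})^j\kappa(x)\ll\min(x,x^{-2})$ for each $j\ge0$. Two integrations by parts give
\begin{equation}\label{kappa}
w(a)=\int_a^\infty\log\frac xa\;\kappa(x)\frac{dx}x,\qquad
\int_0^\infty\kappa(x)x^{s-1}dx=s^2W(s)\quad(\Re s>0).
\end{equation}
The positivity of $\kappa$ then yields a bound that we shall use in Section \ref{inequalities}:
\begin{equation}\label{Wbound}
|W(s)|\le\frac{W(\frac12)}{4|s|^2}\qquad(\Re s=\tfrac12).
\end{equation}

\begin{lemma}\label{riesz}
For $x\ge2$ let
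\[
J(x)=\sum_{p\le x}\chi(p)\log\frac xp-\delta_\chi\int_2^x\log\frac xa\,\frac{da}{\log a}.
\]
Then
\[
J(x)=-\frac1{\log x}\Bigl(2\sqrt x+\sum_\rho\frac{x^\rho}{\rho^2}\Bigr)+O\Bigl(\frac{x^{\Theta_\chi}}{(\log x)^2}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\nu$ be the signed measure on $[\log2,\infty)$ formed by placing mass $\Lambda(m)\chi(m)/\log m$ at each point $v=\log m$ and subtracting $\delta_\chi e^v\,dv/v$. With $u=\log x$, put
\[
G(u)=\int_{v\le u}(u-v)\,d\nu(v),\qquad H(u)=\int_{v\le u}(u-v)\,v\,d\nu(v).
\]
The classical explicit formula (see \cite[Ch.~12]{MV}) reads
\[
\sum_{m\le x}\Lambda(m)\chi(m)\log\frac xm=\delta_\chi x-\sum_\rho\frac{x^\rho}{\rho^2}+O\bigl((\log x)^2\bigr).
\]
Hence $H(u)=-\sum_\rho e^{\rho u}/\rho^2+O(u^2)$. As $\sum|\rho|^{-2}$ converges, $H(u)\ll e^{\Theta_\chi u}$.

Let $I(u)=\int_{\log2}^uG(v)\,dv$. Then $uG(u)-H(u)=\int_{v\le u}(u-v)^2d\nu(v)=2I(u)$, so $(I/u^2)'=H/u^3$. It follows that
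\[
G(u)=\frac{H(u)}u+2u\int_{\log2}^u\frac{H(v)}{v^3}\,dv=\frac{H(u)}u+O\Bigl(\frac{e^{\Theta_\chi u}}{u^2}\Bigr).
\]
Finally, $G(u)-J(x)$ is the contribution of the proper prime powers. Since $\chi(p)^2=1$ for $p\nmid q$, this is
\[
\sum_{p\le\sqrt x}\log\frac{\sqrt x}p+O(x^{1/3}\log x)=\frac{2\sqrt x}{\log x}+O\Bigl(\frac{\sqrt x}{(\log x)^2}\Bigr)
\]
by the prime number theorem. As $\Theta_\chi\ge\frac12$, the lemma follows.
\end{proof}

\subsection{The direct estimates}
The first identity in \eqref{kappa} gives
\begin{equation}\label{smoothing}
\Delta_\chi(t)=\int_2^\infty J(x)\,\kappa(x/y)\frac{dx}x.
\end{equation}
If $f(x)\ll1+x$, then the range $x<\sqrt y$ contributes $O(1)$ to $\int f(x)\kappa(x/y)\,dx/x$. For $x\ge\sqrt y$ we have
\[
\frac1{\log x}=\frac1{\log y}+O\Bigl(\frac{|\log(x/y)|}{(\log y)^2}\Bigr).
\]
Using \eqref{kappa} and the bound for $\kappa$, we deduce that
\[
\int_2^\infty\frac{x^s}{\log x}\,\kappa(x/y)\frac{dx}x=\frac{s^2W(s)y^s}{\log y}+O\Bigl(\frac{y^{\Theta_\chi}}{(\log y)^2}\Bigr),
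\]
uniformly for $0<\Re s\le\Theta_\chi$. The same splitting shows that the error term in Lemma \ref{riesz} contributes $O(y^{\Theta_\chi}/(\log y)^2)$ to \eqref{smoothing}. Inserting that lemma term by term gives \eqref{expansion}.

Next apply $(t\frac d{dt})^j=(-\frac yk\frac d{dy})^j$ to \eqref{smoothing}. This replaces $\kappa$ by another function which is $O(\min(x,x^{-2}))$. The bound $J(x)\ll x^{\Theta_\chi}/\log x$ then gives \eqref{derivatives}.

\subsection{The converse statements}
For $\Re s>1$ we have
\begin{equation}\label{mellin}
\int_0^\infty\Delta_\chi(y^{-k})\,y^{-s-1}dy=W(s)P(s),\qquad
P(s)=\sum_p\frac{\chi(p)}{p^s}-\delta_\chi\int_2^\infty\frac{dx}{x^s\log x}.
\end{equation}
The part of the first integral over any bounded range of $y$ is entire. The function $\int_2^\infty x^{-s}dx/\log x+\log(s-1)$ is also entire, because its derivative is $(1-2^{1-s})/(s-1)$. Hence
\[
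P(s)=\log\bigl((s-1)^{\delta_\chi}L(s,\chi)\bigr)+h(s),
\]
where $h$ is holomorphic for $\Re s>\frac12$. If $P$ continues holomorphically to $\Re s>\sigma$, then exponentiating shows that $L(s,\chi)$ has no zero there. It is therefore enough to obtain this continuation.

In case (i), the transform of $y\frac d{dy}\Delta_\chi(y^{-k})=-kt\Delta_\chi'(t)$ is $sW(s)P(s)$, and it converges absolutely for $\Re s>\sigma$. Since $sW(s)\ne0$, we are done.

In case (ii), one of the two functions $Cy^\sigma\pm\Delta_\chi(y^{-k})$ is non-negative for $y\ge1$, for a suitable constant $C$. Its transform over $[1,\infty)$ is $C/(s-\sigma)\pm W(s)P(s)$ plus an entire function. By hypothesis this continues holomorphically along the real ray $s>\sigma$. Landau's lemma \cite[Lemma 15.1]{MV} says that the transform of a non-negative function is singular at its real abscissa of convergence. That abscissa is therefore at most $\sigma$, which gives the required continuation. \hfill$\square$

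\section{Proof of Theorem \ref{main}}\label{mainproof}

We apply Section \ref{method} with $\A=\Pk$.

Suppose that (a) holds, and put $\delta=1/(r+1)$. Then $\Theta\le1-\delta$, so \eqref{derivatives} gives $t^j\Delta^{(j)}(t)\ll y^{-\delta}N(t)$. By Proposition \ref{criterion}(i),
\[
R_r(n)\ll\frac{N(\tau)}Y=\frac1{\log Y}\ll\frac1{\log n},\qquad
\Phi''(t_\A(n))=\Phi_0''(\tau)\bigl(1+O(Y^{-\delta})\bigr).
\]
The exponent in Theorem \ref{VG} is
\[
S_\A(n)=n\tau+\Phi_0(\tau)+E_1(n)+\dots+E_r(n)+R_r(n),
\]
so (b) follows. Clearly (b) implies (c).

Suppose that (c) holds. Lemma \ref{loglevel}, applied to $\Pk$ and to $0$, shows that $R_r(n)\ll n^\varepsilon$ for every $\varepsilon>0$. Proposition \ref{criterion}(ii) gives $t\Delta'(t)\ll y^{r/(r+1)+\varepsilon}$. By Proposition \ref{zeros}(i), $\Theta\le r/(r+1)+\varepsilon$ for every $\varepsilon>0$, which is (a). \hfill$\square$

\section{Proof of Theorems \ref{gauss} and \ref{race}}\label{inequalities}

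When the Riemann hypothesis holds for $L(s,\chi)$, the expansion \eqref{expansion} becomes
\begin{equation}\label{U}
\Delta_\chi(t)=-\frac{\sqrt y}{\log y}\bigl(U_\chi(\log y)+o(1)\bigr),\qquad
U_\chi(u)=\tfrac12W(\tfrac12)+\sum_\rho W(\rho)e^{i\gamma u}.
\end{equation}
The function $U_\chi$ is real, because the zeros occur in conjugate pairs. Put $B_\chi=\sum_\rho|\rho|^{-2}$. By \eqref{Wbound}, the series converges absolutely, and
\begin{equation}\label{Ubounds}
\tfrac14W(\tfrac12)(2-B_\chi)\le U_\chi(u)\le\tfrac14W(\tfrac12)(2+B_\chi).
\end{equation}

\subsection{Proof of Theorem \ref{gauss}}
The $\ell_m$ are distinct, since $\Li^{-1}(1)>e$ and $\Li'(x)<1$ for $x>e$. Their counting function is $\Li(x)+O(1)$ for $x\ge2$, and they include $2$ and $5$. Thus $\Lk$ is admissible, and partial summation gives
\[
\Phi_\Lk(t)-\Phi_0(t)\ll w(2/y)\ll\log y.
\]
Take $\A=\Pk$ in Corollary \ref{compare}, and let $\B$ be $\Lk$ or $0$. In both cases $D(t)=\Delta(t)+O(\log y)$.

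Suppose that the Riemann hypothesis is true. Then $\sum_\rho|\rho|^{-2}=2+\gamma_E-\log4\pi<0.05$, where $\gamma_E$ is Euler's constant \cite[Ch.~12]{Davenport}. By \eqref{U} and \eqref{Ubounds}, $-D(t)\asymp\sqrt y/\log y$. Now \eqref{sandwich} and \eqref{scales} give $\log(p_\B(n)/p_\Pk(n))\asymp\sqrt Y/\log Y$.

Suppose that it is false, and let $\frac12\le\sigma<\Theta$. The function $\zeta(s)$ has no positive real zero. By Proposition \ref{zeros}(ii), $y^{-\sigma}D(t)$ is therefore unbounded both above and below. By Corollary \ref{compare}, so is $Y^{-\sigma}\log(p_\Pk(n)/p_\B(n))$. \hfill$\square$

\subsection{Proof of Theorem \ref{race}}
The sets $\{p^k:\chi(p)=1\}$ and $\{p^k:\chi(p)=-1\}$ are admissible. If we take them as $\A$ and $\B$ in Corollary \ref{compare}, then $D=\Delta_\chi$. In both parts of the theorem, $L(s,\chi)$ has no zero in $[\frac12,1]$. For $q=3,4$ this is because its Dirichlet series is alternating with decreasing terms when $s>0$.

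If the Riemann hypothesis fails for $L(s,\chi)$, then Proposition \ref{zeros}(ii) shows that $y^{-1/2}\Delta_\chi(t)$ is unbounded both above and below. By Corollary \ref{compare}, $p_\chi^--p_\chi^+$ changes sign infinitely often. This settles both parts in that case.

We may therefore assume that the Riemann hypothesis holds for $L(s,\chi)$. Let $\mathfrak a=(1-\chi(-1))/2$. The Hadamard product \cite[Ch.~12]{Davenport} gives, for real $s>1$,
\begin{equation}\label{hadamard}
\sum_\rho\frac{s-\frac12}{(s-\frac12)^2+\gamma^2}=\frac12\log\frac q\pi+\frac12\frac{\Gamma'}{\Gamma}\Bigl(\frac{s+\mathfrak a}2\Bigr)+\frac{L'}{L}(s,\chi).
\end{equation}

\emph{Part (i).} Here $\mathfrak a=1$. The series for $L(2,\chi)$ and $L'(2,\chi)$ are alternating with decreasing terms. They show that $(L'/L)(2,\chi)\le\frac13\log2$ for $q=3$, and that $(L'/L)(2,\chi)\le\frac18\log3$ for $q=4$. Also $(\Gamma'/\Gamma)(\frac32)<0.037$. At $s=2$, the right side of \eqref{hadamard} is therefore less than $0.28$ in both cases. Hence
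\[
B_\chi=\sum_\rho\frac1{\frac14+\gamma^2}\le6\sum_\rho\frac{\frac32}{\frac94+\gamma^2}<1.7.
\]
By \eqref{U} and \eqref{Ubounds}, $-\Delta_\chi(t)\asymp\sqrt y/\log y$. Then \eqref{sandwich} gives $p_\chi^-(n)>p_\chi^+(n)$ for all large $n$.

\emph{Part (ii).} We show that one low zero is enough to overturn the bias. We have $s^2W(s)=k\phi(s/k)$, where $\phi(z)=z^2\Gamma(z)\zeta(1+z)$ is holomorphic near the segment $[0,\frac12]$ and positive on it. It follows that $W(\frac12+i\gamma)/W(\frac12)\to1$ as $\gamma\to0$, uniformly in $k$. Fix an absolute constant $\eta>0$ such that
\begin{equation}\label{eta}
|W(\tfrac12+i\gamma)|>\tfrac12W(\tfrac12)\qquad(|\gamma|\le\eta).
\end{equation}

If $q$ exceeds an absolute constant $q_0$, then $L(s,\chi)$ has a zero with $|\gamma|\le\eta$. This is due to Siegel \cite{Siegel}, and in our situation it has a short proof. Suppose it fails for a sequence of characters with $q\to\infty$, each satisfying the Riemann hypothesis. The functions
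\[
h_\chi(v)=\frac1{\log q}\sum_\rho\frac1{v+\gamma^2}
\]
are then holomorphic for $\Re v>-\eta^2$. By \eqref{hadamard}, $h_\chi(v)\to1/(2\sqrt v)$ for each real $v>\frac14$. On any compact subset of the half-plane we have $|v+\gamma^2|\gg1+\gamma^2$, so $h_\chi(v)\ll h_\chi(1)\ll1$ uniformly in $\chi$. By Vitali's theorem the sequence has a holomorphic limit $h$ on the half-plane. This limit satisfies $4vh(v)^2=1$, which is impossible at $v=0$.

Now let $q>q_0$, and let $\rho_1=\frac12+i\gamma_1$ be a zero with $|\gamma_1|\le\eta$, of multiplicity $m\ge1$. Since $L(\frac12,\chi)\ne0$, no ordinate $\gamma$ is zero. Thus $U_\chi$ has mean value $\frac12W(\frac12)>0$, and so $\limsup_{u\to\infty}U_\chi(u)>0$. If we had $\liminf_{u\to\infty}U_\chi(u)\ge0$, it would follow that
\[
m|W(\rho_1)|=\lim_{X\to\infty}\Bigl|\frac1X\int_0^XU_\chi(u)e^{-i\gamma_1u}\,du\Bigr|
\le\lim_{X\to\infty}\frac1X\int_0^XU_\chi(u)\,du=\tfrac12W(\tfrac12),
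\]
contrary to \eqref{eta}. Hence $\liminf U_\chi<0<\limsup U_\chi$. By \eqref{U}, $y^{-1/4}\Delta_\chi(t)$ is unbounded both above and below. Corollary \ref{compare} shows that $p_\chi^-(n)-p_\chi^+(n)$ changes sign infinitely often. \hfill$\square$

\end{document}
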